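\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Hm{\mathrm{H}^{\uparrow}}
\def\bv{\mathbf v}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{notation}{Notation}

\title[Chaotic scattering on quantum graphs]{Chaotic scattering on quantum graphs,\\ inverse Wishart matrices and Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the random matrix theory of chaotic scattering holds for a class of deterministic systems: open quantum graphs of fixed degree and large girth, without back-scattering, whose classical dynamics mixes rapidly. The only average is over the energy. i) When the number $N$ of channels grows moderately with the graph, all correlation functions of the scattering matrix and all cumulants of the time-delay matrix agree with random matrix theory to every order in $1/N$. Without time-reversal symmetry, the coefficients of the time-delay cumulants of the graph are therefore sums of monotone Hurwitz numbers. ii) For a fixed number of channels and most positions of the leads, the energy-dependent scattering matrix has the random matrix law in the limit. This yields Dyson's circular ensembles and the Brouwer--Frahm--Beenakker law of the proper delay times. The results apply to self-adjoint Laplacians on explicit Ramanujan graphs.
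\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Time-delay matrix and a universality conjecture}

A cavity with $N$ open channels is described by a unitary $N\times N$ scattering matrix $S$, which depends on the energy. The eigenvalues $\tau_j$ of the Wigner--Smith matrix $Q=-iS^*\partial S$ are the proper delay times, measured here in units of the Heisenberg time. For a chaotic cavity, Bl\"umel and Smilansky~\cite{BlS} proposed that $S$, sampled over the energy, follows the circular orthogonal ensemble ($\beta=1$) or, without time-reversal symmetry, the circular unitary ensemble ($\beta=2$). Starting from a random Hamiltonian, Brouwer, Frahm and Beenakker~\cite{BFB} found that the numbers $\lambda_j=(N\tau_j)^{-1}$ have a density proportional to
\begin{equation}\label{Lag}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_j\lambda_j^{\beta N/2}e^{-\beta N\lambda_j/2},\qquad \lambda_j>0 .
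\end{equation}

\begin{notation}
$W$ is the real ($\beta=1$) or complex ($\beta=2$) Wishart matrix with eigenvalue density~\eqref{Lag}. We write $\tr=N^{-1}\Tr$, and $C_m$ for a joint cumulant. For a partition $\mu=(\mu_1,\dots,\mu_m)$, the number of permutations of cycle type $\mu$ is $|\mu|!/z_\mu$.
\end{notation}

For $\beta=2$ and $N>|\mu|$, Cunden, Dahlqvist and O'Connell~\cite[Theorem 1]{CDO} proved that
\begin{equation}\label{CDO}
C_m(\tr W^{-\mu_1},\dots,\tr W^{-\mu_m})=\frac{z_\mu}{|\mu|!}\sum_{g\ge0}N^{2-2g-2m}\sum_{\nu\vdash|\mu|}\Hm_g(\mu,\nu).
\end{equation}
The monotone Hurwitz number $\Hm_g(\mu,\nu)$ counts the transitive products $\alpha(a_1\,b_1)\cdots(a_r\,b_r)$ of cycle type $\nu$, with $\alpha$ of type $\mu$, $a_i<b_i$, $b_1\le\dots\le b_r$ and $r=2g-2+m+\#\nu$.

These are statements about random matrices. Their use in physics rests on the following informal conjecture.

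\begin{conj}[\cite{BlS,BFB,KS,PW1}]\label{conj}
The energy fluctuations of $S$ and $Q$ in a single large chaotic scatterer are those of random matrix theory.
\end{conj}

Two kinds of argument support it. Semiclassical theory expands $S$ over trajectories and keeps certain families of correlated trajectories~\cite{MHBH,BK,KSS,Nov}. Its agreement with~\eqref{CDO} to all orders is a question raised in~\cite{CDO}. The discarded trajectories are not estimated in this approach. For quantum graphs, which Kottos and Smilansky~\cite{KS} introduced as a model of chaotic scattering, Pluha\v r and Weidenm\"uller~\cite{PW1,PW2} derived the conjecture by the supersymmetric method of Gnutzmann and Altland~\cite{GA}. That derivation uses a saddle-point approximation without rigorous error bounds.

In this paper we prove Conjecture~\ref{conj} for quantum graphs without back-scattering. We know of no earlier rigorous proof for a deterministic scatterer.

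\subsection{Open quantum graphs and the circular ensembles}

Fix $d\ge3$ and $c_0>0$, and consider a sequence of $d$-regular graphs whose girth $\gamma$ tends to infinity. All limits are taken along this sequence. Matrices are indexed by the $L$ half-edges. A half-edge $x$ is attached to the vertex $v(x)$, and $\bar x$ is the other half of its edge. The edges have rationally independent lengths $\ell_x=\ell_{\bar x}\in[c_0,1/c_0]$, of mean $1$.

Each vertex carries a unitary $d\times d$ matrix $\sigma_v$, and $\Sigma=\bigoplus_v\sigma_v$. Hermitian matrices $\sigma_v$ are the vertex conditions of a self-adjoint Laplacian on the metric graph. Set
\[
P_{xy}=|\Sigma_{\bar xy}|^2,\qquad \tilde P_{xy}=\Sigma_{\bar xy}\overline{\Sigma_{y\bar x}} .
\]
The doubly stochastic matrix $P$ is the classical dynamics, and $\tilde P$ pairs a trajectory with its time reverse. We assume throughout:
\begin{enumerate}
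\item[(H1)] \emph{No back-scattering.} $\Sigma_{xx}=0$, and $|\Sigma_{xy}|\ge c_0$ for distinct half-edges at the same vertex.
\item[(H2)] \emph{Mixing.} For some integer $T$ with $\log T=o(\gamma)$, all entries of $\frac12(P^T+P^{T+1})$ equal $L^{-1}+O(L^{-2})$.
\item[(H3)] \emph{Symmetry class.} Either $\Sigma$ is symmetric, and $\beta=1$; or all entries of $\tilde P^T+\tilde P^{T+1}$ are $O(L^{-2})$, and $\beta=2$.
\end{enumerate}

To open the graph, delete a set $V_0$ of vertices and continue each loose edge by an infinite lead. For a vertex set $B$, let $\Sigma^B$ be $\Sigma$ with the blocks at $B$ replaced by zero. At wave number $k$ put $\theta_x=k\ell_x$, and let $\Theta$ have the entries $\Theta_{x\bar x}=e^{i\theta_x}$ and no others. The scattering matrix $S$ is the block of
\[
(\Theta^{-1}-\Sigma^{V_0})^{-1}=\Theta+\Theta\Sigma^{V_0}\Theta+\cdots
\]
on the $d|V_0|$ half-edges at $V_0$. We write $S(\omega)$ for its value at wave number $k+\omega/L$, and $Q(\omega)=-iS(\omega)^*S'(\omega)$. The argument $\omega=0$ is omitted.

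Take $k$ uniform in $[0,k_0]$ and let $k_0\to\infty$. By Weyl's theorem the phases $\theta$ of the edges become independent and uniform, as observed in~\cite{BG}. Since $S(\omega)$ and $Q(\omega)$ are continuous in $\theta$ outside a null set, their laws converge too. The symbol $\EE$ refers to this limit law.

The random matrix model is the standard one~\cite{BB,FS}. Let $\hat U$ be an $L\times L$ matrix of the circular ensemble of index $\beta$. Let $J$ be the set of channels and $\Pi_{J^c}$ the projection on the other coordinates. Then $\hat S(\omega)$ is the $J\times J$ block of $(e^{-i\omega/L}\hat U^{-1}-\Pi_{J^c})^{-1}$, and $\hat Q=-i\hat S^*\hat S'$. The matrix $\hat S(0)$ belongs to the circular ensemble of size $|J|$.

\subsection{Statement of results}

The main result concerns the regime of many channels.

\begin{thm}\label{main}
Let the vertices of $V_0$ be at mutual distance at least $\gamma/4$, and let $N=d|V_0|$ satisfy
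\begin{equation}\label{range}
\log T=o(\log N),\qquad \log N=o(\gamma).
\end{equation}
Then the following holds for every fixed $K$.
\begin{enumerate}
\item[(i)] Uniformly over the monomials $F$ of degree at most $K$ in the entries of the matrices $S(\omega)$, $\omega\in[-N^K,N^K]$, and their complex conjugates,
\[
\EE F(S)=\EE F(\hat S)+O(N^{-K}).
\]
\item[(ii)] For every fixed partition $\mu$,
\[
C_m\big(\tr (NQ)^{\mu_1},\dots,\tr (NQ)^{\mu_m}\big)=C_m\big(\tr W^{-\mu_1},\dots,\tr W^{-\mu_m}\big)+O(N^{-K}).
\]
\end{enumerate}
\end{thm}

The matrix $Q$ need not be bounded, and the finiteness of its cumulants on large graphs is part of the statement. Combining (ii) with~\eqref{CDO} gives a genus expansion for the graph itself.

\begin{cor}
If moreover $\beta=2$, then for every $h\ge1$
\[
N^{2m-2}C_m\big(\tr (NQ)^{\mu_1},\dots,\tr (NQ)^{\mu_m}\big)=\frac{z_\mu}{|\mu|!}\sum_{g<h}N^{-2g}\sum_{\nu\vdash|\mu|}\Hm_g(\mu,\nu)+O(N^{-2h}).
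\]
\end{cor}

With a fixed number of channels there is no small parameter to expand in. Nevertheless the limit law can be identified exactly.

\begin{thm}\label{fixed}
Fix $n\ge1$ and let $M=dn$. Let $F$ be a bounded continuous function of finitely many of the matrices $S(\omega),Q(\omega)$, $\omega\in\R$. For all but a proportion $o(1)$ of the sets $V_0$ of $n$ vertices,
\[
\EE F(S,Q)=\EE F(\hat S,\hat Q)+o(1).
\]
In particular, for these sets $S$ converges in law to the circular ensemble of size $M$. The numbers $(M\tau_j)^{-1}$ become independent of $S$ and converge in law to~\eqref{Lag} with $N=M$.
\end{thm}

The proofs have three main ingredients: i) a bound on the Green function, obtained by resampling phases along a classical trajectory; ii) a triangular system of estimates for the differences between graph moments and random matrix moments; iii) a tail bound for long-lived states. Theorem~\ref{fixed} follows from ii) because the deviation of the eigenvectors from Gaussianity is a sum of squares whose $1/N$-expansion vanishes identically.

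Vertices without back-scattering were introduced by Harrison, Smilansky and Winn~\cite{HSW}, and Brammall and Winn~\cite{BW} proved quantum ergodicity for such graphs. Other related rigorous work concerns closed systems in which the graph or the vertex conditions are random: see~\cite{MO} for mesoscopic statistics of quantum graphs, and~\cite{OAI,HHW} for the bulk universality of random regular graphs. We borrow several general ideas. Local resampling combined with a continuity argument is used in~\cite{BHY}. The Gaussianity of eigenvectors at a uniformly chosen vertex goes back to~\cite{BS} and is the input to universality in~\cite{HHW}. Fractional moments in a single random variable come from~\cite{AM}, and the recovery of a large Cauchy matrix from its corners from~\cite{BO}.

\begin{ex}
Take the $6$-regular Ramanujan graphs $X^{5,q}$ of~\cite{LPS}, and $\sigma_v=C/\sqrt5$ with $C$ a symmetric conference matrix~\cite{HSW}. The girth is at least $c\log L$, and $P$ is the non-backtracking random walk, so (H2) holds with $T=O(\log L)$; see~\cite{LP}. Here $\beta=1$.

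For $\beta=2$, take the non-bipartite $8$-regular graphs $X^{7,q}$~\cite{DSV}, and $\sigma_v=iC/\sqrt7$ with $C$ a skew conference matrix. Then $\tilde P=-P$, and (H3) holds.

Both families are self-adjoint Laplacians. For them, \eqref{range} says that $N$ grows faster than every power of $\log L$ and slower than every power of $L$.
\end{ex}

\begin{ex}
In Theorem~\ref{main}, split the channels into two halves. The conductance is the sum of $|S_{pq}|^2$ over $p$ in one half and $q$ in the other. Its mean is $N^2/(4(N-1+2/\beta))+O(N^{-K})$, and its variance tends to $1/(8\beta)$. These are the weak localisation correction and the universal conductance fluctuations. For $\beta=2$ we also get $\EE\tr(NQ)^2=2N^2/(N^2-1)+O(N^{-K})$.
\end{ex}

\begin{rmk}[Physical significance and scope]
On a graph the sum over trajectories is exact. Theorem~\ref{main} therefore says that the complete semiclassical sum, with nothing discarded, agrees with random matrix theory to all orders.

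We do not treat Kirchhoff vertices, which violate (H1), or the symplectic class. For a fixed number of channels we prove convergence in law and not convergence of the moments of $Q$.
\end{rmk}

\section{Proofs}

\subsection{Holes, walks and flux conservation}

Let $N$ satisfy~\eqref{range}. We introduce an absorption parameter $z\in(0,1)$ and treat two cases together:
\begin{enumerate}
\item[(a)] $V_0$ is as in Theorem~\ref{main} and $L(z^{-2}-1)=L^{-5}$;
\item[(b)] $V_0=\emptyset$ and $L(z^{-2}-1)=N$.
\end{enumerate}

\begin{notation}
We write $a\prec b$, or $a=O_\prec(b)$, if $|a|\le N^{o(1)}b$. A quantity is \emph{negligible} if it is $O(N^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(e^{-KT})$ for every $K$. We put $\Psi=N^{-1/3}$ and $\kappa=(1-c_0^2)^{1/2}$, so that $|\Sigma_{xy}|\le\kappa<1$.
\end{notation}

The girth gives $L\ge(d-1)^{\gamma/2-1}$, and (H2) gives $\log L=O(T)$. Thus $\gamma,T\prec1$, while $e^{-c\gamma}$ and $L^{-1}$ are negligible. So is the proportion of vertices within distance $\gamma/4$ of a set of size $O(N)$. Overwhelming probability survives union bounds over $L^C$ events.

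For a vertex set $B$ let
\[
G^B=\big((z\Theta)^{-1}-\Sigma^B\big)^{-1}=\sum_{j\ge0}z\Theta(z\Sigma^B\Theta)^j,\qquad G=G^{V_0}.
\]
We have $\|G^B\|\le L^7$. All walks below are non-backtracking. By (H1), $G^B_{xy}$ is a sum over the walks that start along $y$, arrive by $x$, and avoid $B$ in between. A walk with $j$ edges has amplitude at most $\kappa^{j-1}$. The resolvent identity reads
\begin{equation}\label{res}
G^B=G^{B'}+G^{B'}(\Sigma^B-\Sigma^{B'})G^B .
\end{equation}

A \emph{hole} is a vertex set $B\supset V_0$ with $|B\setminus V_0|\prec1$. Its \emph{ports} are the half-edges $p$ with $v(p)\in B$ and $v(\bar p)\notin B$. They form the set $\partial B$, and $S^B$ is the $\partial B\times\partial B$ block of $G^B$. In case (a), $|\partial B|\ge(1-o(1))N$. The hole is \emph{$\rho$-separated} if a walk leaving through a port needs more than $\rho$ edges to return to $B$. Attaching trees of depth $t$ at its ports lowers the separation by at most $2t$. The walk expansion shows that
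\begin{equation}\label{phase}
S^B_{pq}=e^{i\theta_p+i\theta_q}\times(\text{a function of the phases of the edges with no end in }B).
\end{equation}

The column $\psi=G^Be_q$ solves $(z\Theta)^{-1}\psi=e_q+\Sigma^B\psi$. The scalar product of two such equations gives, for $q,q'\in\partial B$,
\begin{equation}\label{ward}
\sum_xw_x\,G^B_{xq}(\omega)\overline{G^B_{xq'}(\omega')}+\sum_{p\in\partial B}S^B_{pq}(\omega)\overline{S^B_{pq'}(\omega')}=\delta_{qq'},
\end{equation}
where $w_x=z^{-2}e^{i(\omega'-\omega)\ell_x/L}-1$. In particular $\|S^B\|\le z$. Differentiating the same identity at $z=1$ gives, with $\ell=\operatorname{diag}(\ell_x)$,
\begin{equation}\label{Q}
Q=L^{-1}(G^*\ell\, G)|_{\partial V_0\times\partial V_0}\qquad(z=1).
\end{equation}

Let $x_0\in\partial B$ and let $(x_j)$ be a Markov chain in which $x_j\neq\bar x_{j-1}$ is a half-edge at $v(\bar x_{j-1})$, with transition probabilities at most $\kappa^2$. The chain $P$ is an example. Put $B_j=B\cup\{v(x_1),\dots,v(x_j)\}$. Given $a,\rho>0$, call step $j$ \emph{bad} if a walk with at most $a\rho$ edges (possibly none), not starting along $\bar x_{j-1}$, leads from $v(x_j)$ to $B_{j-1}$.

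\begin{lem}\label{trail}
There is $a=a(d,\kappa)\in(0,\frac14)$ with the following property. If $B$ is a $\rho$-separated hole, $c\gamma\le\rho\le\gamma/4$, then the probability of a bad step among the first $T+1$ is negligible. Before the first bad step, $B_j$ is $a\rho$-separated and $B_j\setminus B$ is a path joined to $B$ by a single edge.
\end{lem}

\begin{proof}
The last claim follows from the definition of a bad step. Let $t=\lfloor\rho/2\rfloor$. Separation and girth exclude bad steps with $j\le t$. For $j>t$, the girth forces the short walk to end in $B_{j-t}$. Given $x_0,\dots,x_{j-t}$, the vertex $v(x_j)$ takes each value with probability at most $\kappa^{2t-2}$. So step $j$ is bad with probability $O(Nd^{a\rho}\kappa^{\rho})$, which is negligible for small $a$.
\end{proof}

On the random matrix side, for a set $J$ of half-edges let $\hat G^J=((ze^{i\omega/L}\hat U)^{-1}-\Pi_{J^c})^{-1}$, with $J\times J$ block $\hat S^J$. It satisfies~\eqref{ward} with $\ell_x=1$. For $J\subset J'$,
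\begin{equation}\label{close}
\hat G^J|_{J'\times J'}=\hat S^{J'}(1-\Pi_{J'\setminus J}\hat S^{J'})^{-1}.
\end{equation}
The next lemma collects standard facts. Part (iii) is the result of~\cite{BFB} at finite $L$.

\begin{lem}\label{ref}
\begin{enumerate}
\item[(i)] Jointly in $\omega$, the law of $\hat G^J$ is invariant under $\hat G\mapsto O_2\hat GO_1$, for unitary $O_1,O_2$ acting on $J$, with $O_2=O_1^{t}$ if $\beta=1$. It is also invariant under conjugation by orthogonal $(\beta=1)$ or unitary $(\beta=2)$ matrices acting on $J^c$.
\item[(ii)] Let $|J|=O(N)$, with $|J|\ge N/2$ in case {\rm(a)}. Then w.o.p.\ all entries of $\hat G^J$ are $O(\Psi)$.
\item[(iii)] For $z=1$ and any number $N<L$ of channels, the spectrum of $N\hat Q$ is independent of $\hat S$. It has the law of the spectrum of $L^{-1}(N+W^{-1/2}ZZ^*W^{-1/2})$, where $Z$ is a standard real or complex Gaussian $N\times(L-N)$ matrix independent of $W$.
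\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the invariance of $\hat U$.

For (ii), take $p\ne q$ in $J$. In case (a), the vector $(\hat S^J_{xq})_{x\ne q}$ is orthogonally invariant and has norm at most $1$. In case (b), $|\hat S^J_{pq}|\le2|\hat G^{J\setminus p}_{pq}|$ by~\eqref{close}. The vector $(\hat G^{J\setminus p}_{xq})_{x\notin J\setminus p}$ is orthogonally invariant and has squared norm at most $L/N$ by~\eqref{ward}. In both cases $\PP(|\hat S^J_{pq}|>\Psi)\le Ce^{-cN^{1/3}}$.

Let $u_\pm=(e_p\pm\zeta e_q)/\sqrt2$ with $\zeta^4=1$. Then $u_+^t\hat S^Ju_-$ has the law of $\hat S^J_{pq}$, and its average over $\zeta$ is $\hat S^J_{pp}/2$. This bounds the diagonal. The remaining entries are bounded by adding at most two indices to $J$ and using~\eqref{close}.

For (iii), the matrix $X=-i(1+\hat U)(1-\hat U)^{-1}$ has density proportional to $|\det(X+i)|^{-\beta(L-1)-2}$. Let $X_1$ and $Y$ be its $J\times J$ and $J\times J^c$ blocks, and $Y_0=(1+X_1^2)^{-1/2}Y$. By~\eqref{close}, $\hat S=(X_1+i)(X_1-i)^{-1}$. Since $\partial_\omega X=-(1+X^2)/(2L)$, the matrix $L\hat Q$ is conjugate to $1+Y_0Y_0^*$.

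The Schur complement of $X_1+i$ in $X+i$ has imaginary part $1+Y_0^*Y_0$. Integrating out the $J^c\times J^c$ block shows that $Y_0$ is independent of $X_1$, with density proportional to $\det(1+Y_0Y_0^*)^{-\beta(L+N-1)/2-1}$. Integrating out $W$ shows that $(NW)^{-1/2}Z$ has the same density.
\end{proof}

\subsection{A bound on the Green function}

Let $s=\lfloor\gamma/10\rfloor$, and let $G_0^B$ be the part of $G^B$ coming from walks with at most $s$ edges. By the girth, each of its entries comes from at most one walk. Set $\Lambda^B=\max_{x,y}|G^B-G_0^B|_{xy}$ and $\Lambda=\Lambda^{V_0}$. In this subsection $z$ may take any value between $1/2$ and its value in (a) or (b).

\begin{lem}\label{stab}
Suppose that $\Lambda(\theta)\le2\Psi$, that $\theta'$ differs from $\theta$ on $O_\prec(1)$ edges, and that $B$ is a hole. Then $\Lambda^B(\theta')\prec\Psi$. Hence $|G^B_{xy}(\theta')|\le2$, and $G^B_{xy}(\theta')\prec\Psi$ if all contributing walks have at least $c\gamma$ edges.
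\end{lem}

\begin{proof}
Let primes refer to $(B,\theta')$. The matrix $A=G^{-1}-G'^{-1}$ has $O_\prec(1)$ non-zero entries, all bounded. Summing geometric series,
\[
\mathcal E:=G_0'-G_0-G_0'AG_0=G_0'(z\Sigma^{V_0}\Theta)^s-(z\Theta'\Sigma^B)^sG_0 .
\]
Each entry of either term comes from at most one walk, so $|\mathcal E_{xy}|\le2\kappa^s$. From $G'=G(1+AG')$ we obtain
\[
G'-G_0'=\big[(1+G_0'A)(G-G_0)-\mathcal E\big](1+AG').
\]
Thus $\Lambda'\prec\Psi(1+\Lambda')$, which gives $\Lambda'\prec\Psi$.
\end{proof}

The next lemma shows that a column of $S^B$ has few large entries.

\begin{lem}\label{few}
Let $B$ be a $\rho$-separated hole, $c\gamma\le\rho\le\gamma/4$, with distinct ports $q,p_1,\dots,p_T$. Let $\lambda=\Psi N^{-1/10}$. Then
\[
\PP\big(\Lambda\le2\Psi,\ |S^B_{p_lq}|\ge\lambda\text{ for all }l\le T\big)\le N^{-T/10}.
\]
\end{lem}

\begin{proof}
Put $j_*=2T(T+1)$. For $i\le T$ and $j\le j_*$, let $A_{i,j}$ be the set of $\theta$ that differ on at most $jd$ edges from a point of $\{\Lambda\le2\Psi\}$ and satisfy
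\[
|S^B_{p_lq}|\ge\lambda\Big(1-\frac j{2j_*}\Big)\qquad\text{for all }l\le i .
\]
These sets increase with $j$, and Lemma~\ref{stab} applies on all of them. Fix $i<T$, and put $\pi_j=\PP(A_{i,j})$ and $f_j(x)=\EE\,1_{A_{i,j}}|G^B_{xq}|^2$. Then $f_j(x)\le4\pi_j$.

Call $x$ \emph{free} if $w=v(\bar x)\notin B$ and every walk starting along one of $q,p_1,\dots,p_i$ needs more than $a\rho$ edges to reach $w$. For such an $x$, let $A\supset A_{i,j}$ consist of the $\theta$ that agree with a point of $A_{i,j}$ outside the $d$ edges at $w$. On $A$, Lemma~\ref{stab} and~\eqref{res} give
\[
G^B_{yq}=G^{B\cup w}_{yq}+O_\prec(\Psi^2)\prec\Psi\qquad\text{if }v(y)=w\text{ or }y\in\{p_1,\dots,p_i\}.
\]
The entries $G^{B\cup w}_{p_lq}$ do not depend on the phases at $w$, and $\Psi^2$ is smaller than $\lambda/j_*$ by a power of $N$. Hence $A\subset A_{i,j+1}$.

Next, $G^B_{xq}=ze^{i\theta_x}\sum_y\Sigma_{\bar xy}G^B_{yq}$. For $v(y)=w$, the entry $G^{B\cup w}_{yq}$ depends on the phases at $w$ only through a factor $e^{i\theta_y}$. The event $A$ does not depend on these phases, so averaging over them removes the cross terms:
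\[
\EE\,1_A|G^B_{xq}|^2=z^2\sum_yP_{xy}\,\EE\,1_A|G^B_{yq}|^2+O_\prec(\Psi^3)\PP(A).
\]
Since $A_{i,j}\subset A\subset A_{i,j+1}$, we deduce
\[
f_j(x)\le Pf_{j+1}(x)+\epsilon_x\pi_{j+1},\qquad z^2Pf_j(x)\le f_{j+1}(x)+\epsilon_x\pi_{j+1},
\]
with $\epsilon_x\prec N^{-1}$ if $x$ is free. Both inequalities hold trivially with $\epsilon_x=4$ for the other $x$.

Let $p\notin\{q,p_1,\dots,p_i\}$ be a port. By Lemma~\ref{trail}, the chain $P$ started at $p$ visits only free half-edges up to time $T$, except with negligible probability. Iterate the two inequalities and use (H2). With $\bar f_j=L^{-1}\sum_xf_j(x)$ and $j'=j+T+1$, we get
\begin{equation}\label{updown}
f_j(p)\le\bar f_{j'}+O_\prec(N^{-1})\pi_{j'},\qquad z^{2T+2}\bar f_j\le f_{j'}(p)+O_\prec(N^{-1})\pi_{j'} .
\end{equation}

By~\eqref{ward}, $L(z^{-2}-1)\bar f_j+\sum_{p\in\partial B}f_j(p)=\pi_j$. If $L(z^{-2}-1)\ge N$, this gives $\bar f_j\le\pi_j/N$. Otherwise we are in case (a) and $z^{2T+2}\ge\frac12$. Averaging the second bound in~\eqref{updown} over at least $N/2$ ports then gives $\bar f_j\prec\pi_{j'}/N$. In both cases the first bound yields
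\[
\PP(A_{i+1,j})\le4\lambda^{-2}f_j(p_{i+1})\prec N^{-2/15}\,\PP(A_{i,j+2T+2}).
\]
Applying this $T$ times, starting from $A_{T,0}$, proves the lemma.
\end{proof}

\begin{prop}\label{local}
W.o.p., $\Lambda\le\Psi$.
\end{prop}

\begin{proof}
At $z=\frac12$ we have $\Lambda\le2^{-s}$, and $\Lambda$ is $L^{15}$-Lipschitz in $z$. Using a grid of mesh $L^{-16}$, it suffices to show the following for fixed $z,x,y$: w.o.p., $\Lambda\le2\Psi$ implies $|G-G_0|_{xy}\le\Psi$. So assume $\Lambda\le2\Psi$.

Consider $v(x)$, $v(y)$, and the vertices of $V_0$ at distance less than $\gamma/8$ from one of them. These are at most four points. So for some $r=10^{-j}\gamma$, $3\le j\le9$, none of their mutual distances lies in $(r,10r]$. Let $B_1$ be the forest formed by these points and the geodesics of length at most $r$ between them. It has $O(T)$ ports, and $V_0\cup B_1$ is $r$-separated.

There is at most one walk from $y$ to $x$ inside $B_1$, and its contribution is $(G_0)_{xy}$ up to a negligible error. Cutting the other walks at their first exit from $B_1$ and their last entry, we get
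\begin{equation}\label{exit}
|G-G_0|_{xy}\le\sum_{p,q\in\partial B_1}|G_{pq}|+e^{-c\gamma}.
\end{equation}

Let $t$ be minimal with $\kappa^t\le T^{-5}$. Then $t=o(\gamma)$ and $d^t\prec1$. The union $B$ of $V_0$ and the $t$-neighbourhood of $B_1$ is an $r/2$-separated hole. Removing the first and last $t$ edges of each walk gives
\[
G_{pq}=\sum_{p',q'\in\partial B}\alpha_{p'}G_{p'q'}\alpha'_{q'} .
\]
The vectors $\alpha,\alpha'$ have norm at most $1$, entries at most $\kappa^t$, and supports of size $O_\prec(1)$. They depend only on phases inside $B$. By~\eqref{res} and Lemma~\ref{stab}, $G_{p'q'}=S^B_{p'q'}+O_\prec(\Psi^2)$, and so $|S^B_{p'q'}|\le3\Psi$. Put
\[
Z=\sum\alpha_{p'}S^B_{p'q'}\alpha'_{q'},\qquad \mathcal V=\sum|\alpha_{p'}S^B_{p'q'}\alpha'_{q'}|^2 .
\]

By~\eqref{phase}, $Z$ is a quadratic form in the variables $e^{i\theta_{p'}}$, $p'\in\partial B$, and $\mathcal V$ does not depend on them. When $|Z|^{2T}$ is averaged over these variables, the $2T$ indices of $Z^T$ must be a permutation of those of $\bar Z^T$. By Cauchy--Schwarz the average is at most $(2T)!\,\mathcal V^T$. Hence $|Z|\le T^2\mathcal V^{1/2}$ w.o.p.

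By Lemma~\ref{few} and a union bound over $N^{o(T)}$ choices, w.o.p.\ each relevant $q'$ has at most $T$ relevant $p'$ with $|S^B_{p'q'}|\ge\lambda$. Thus $\mathcal V\le\lambda^2+9T\kappa^{2t}\Psi^2$. The right side of~\eqref{exit} is therefore at most $CT^4(\lambda+T^{-9/2}\Psi)+O_\prec(\Psi^2)=o(\Psi)$.
\end{proof}

\subsection{Comparison to all orders}

Now $z$ has its value in (a) or (b). A \emph{monomial} is a product of entries and conjugate entries, each taken at its own real energy $|\omega|\le N^C$. Proposition~\ref{local} applies at each energy, since the shifted phases are still uniform. We suppress the energies and put
\[
\Delta^B(F)=\EE F(S^B)-\EE F(\hat S^{\partial B}).
\]

\begin{prop}\label{comp}
Let $B$ be a $\gamma/5$-separated hole with $|B\setminus V_0|=O(1)$, and let $F$ be a monomial of bounded degree. Then $\Delta^B(F)$ is negligible, uniformly in $B$ and $F$.
\end{prop}

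\begin{proof}
Call a monomial \emph{neutral} if every port occurs as an index equally often in its conjugated and its unconjugated factors. By~\eqref{phase} and Lemma~\ref{ref}(i), $\Delta^B(F)=0$ unless $F$ is neutral.

Fix a large $K$, and let $\rho_j=(a/2)^j\gamma/5$ for $j\le K$. Let $\Delta_n(j)$ be the supremum of $|\Delta^B(F)|$ over monomials of degree $n$ and $\rho_j$-separated holes with $|B\setminus V_0|\le C_K(j+1)T$. We shall bound $\Delta_n(j)$ for $2\le n\le K$. The sign $\approx$ means equality up to $O_\prec(\mathcal R)$, where
\[
\mathcal R=\Psi^K+\max_{n<n'\le K}\Delta_{n'}(j+1).
\]
For large $C_K$, all holes below are among those allowed in $\Delta_{n'}(j+1)$.

\emph{Step 1: adding a path to a hole.} Let $B'\setminus B$ be a path, either joined to $B$ by the edge of a single port $p$, or not adjacent to $B$. Put $I=\partial B'\setminus\partial B$. Cutting walks at their visits to the path shows that the $\partial B'\times\partial B'$ block of $G^B$ is
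\[
\mathcal G=S^{B'}(1-rS^{B'})^{-1}.
\]
Here the $I\times I$ matrix $r$ records the walks inside the path, and it is independent of $S^{B'}$. Let $r_0$ be $r$ at $z=1$, $\omega=0$. The difference $r-r_0$ is negligible. Put $\hat{\mathcal G}=\hat S^{\partial B'}(1-r_0\hat S^{\partial B'})^{-1}$.

Expand both inverses in geometric series, noting that $|I|\prec1$. By Proposition~\ref{local} and Lemmas~\ref{stab} and~\ref{ref}(ii), the terms of total degree above $K$ contribute $O_\prec(\Psi^K)$. The exceptional events do not matter, since all quantities are at most $L^C$. So for every monomial $F$ of degree $n$,
\begin{equation}\label{transfer}
\EE F(\mathcal G)-\EE F(\hat{\mathcal G})\approx\Delta^{B'}(F).
\end{equation}

We now identify $\hat{\mathcal G}$. In the attached case, the scattering matrix of the path on $\{p\}\cup I$ at $z=1$, $\omega=0$ is unitary, and symmetric if $\beta=1$. By (H1) it has the form
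\[
\begin{pmatrix}0&u'^t\\u&r_0\end{pmatrix}.
\]
Identify $p$ with an arbitrary index $o\in I$. There are unitaries $O_1,O_2$ acting on $I$ with
\[
r_0=O_1\Pi_{I\setminus o}O_2,\qquad O_1e_o=u,\qquad e_o^tO_2=u'^t .
\]
For $\beta=1$ we can take $O_2=O_1^t$, because a symmetric unitary matrix has a symmetric unitary square root. In the detached case $r_0$ is unitary, and we write $r_0=O_1O_2$ in the same way. In both cases Lemma~\ref{ref}(i) and~\eqref{close} give
\begin{equation}\label{law}
\hat{\mathcal G}\overset{\text{law}}=O_2^*\,\hat G^{\partial B}|_{\partial B'\times\partial B'}\,O_1^* .
\end{equation}

Take for the path the single vertex $v(\bar p)$. Up to negligible changes in $u,u'$, row $p$ and column $p$ of $S^B$ are obtained by contracting $\mathcal G$ with $u'$ and $u$. By~\eqref{law}, the same contraction turns $\hat{\mathcal G}$ into a copy of $\hat S^{\partial B}$. For neutral $F$ the phase $\theta_p$ cancels, and~\eqref{transfer} becomes
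\begin{equation}\label{step}
\Delta^B(F)\approx\Delta^{B\cup v(\bar p)}(F').
\end{equation}
Here $F'$ arises from $F$ by the substitutions $S_{p\,\cdot}\mapsto\sum_y\Sigma_{\bar py}S_{y\,\cdot}$ and $S_{\cdot\,p}\mapsto\sum_yS_{\cdot\,y}\Sigma_{y\bar p}$.

\emph{Step 2: separating the indices.} Let $B$ and a neutral $F$ be as in the definition of $\Delta_n(j)$. The unconjugated factors of $F$ carry $n$ indices, and so do the conjugated ones. Apply~\eqref{step} at every port occurring in $F$, discard the non-neutral monomials, and repeat $t=\lfloor\rho_j/4\rfloor$ times. The holes stay $\rho$-separated, with $\rho=\rho_j/2$.

Each index travels along a walk and collects a product of entries of $\Sigma$. The squared moduli of these products sum to one over the walks. Distinct walks end at distinct ports. Hence, in a surviving monomial, one of $n!$ bijections matches the two families of indices so that matched indices follow the same walk.

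By Cauchy--Schwarz, the surviving coefficients have total modulus at most $n!$ after each round. The accumulated error is therefore $O_\prec(\mathcal R)$. The final terms in which two matched pairs follow the same walk have total modulus $O(\kappa^{2t})$, which is negligible. It thus suffices to bound $\Delta^B(F)$ when $B$ is $\rho$-separated, $F$ is neutral, and no port occurs more than twice in $F$.

\emph{Step 3: moving one pair.} Such a monomial has the form $F^p$, where
\[
F^x(G)=G_{xq}\overline{G_{xq'}}\,F_0(G)\qquad\text{or}\qquad F^x(G)=G_{xq}\overline{G_{q'x}}\,F_0(G),
\]
and the port $p$ is \emph{unused}: it differs from $q$, $q'$ and the indices of $F_0$. For $\beta=1$ the matrices are symmetric and the first form suffices. By Lemma~\ref{ref}(i), $\hat\Phi=\EE F^x(\hat G^{\partial B})$ is the same for all $x\notin\partial B$, and it is zero for the second form. For any half-edge $x$ put
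\[
\delta(x)=\EE F^x(G^B)-\hat\Phi=O(1).
\]

After discarding non-neutral terms, \eqref{step} reads $\Delta^B(F^p)\approx\sum_yP_{py}\Delta^{B\cup v(\bar p)}(F^y)$, with $\tilde P$ in place of $P$ for the second form. Iterate $i\in\{T,T+1\}$ times, dropping each trajectory $p=x_0,x_1,\dots$ at its first bad step. The dropped weight is negligible by Lemma~\ref{trail}. This also holds for $\tilde P$, whose modulus is dominated by the stochastic matrix $\frac12(|\Sigma_{\bar xy}|^2+|\Sigma_{y\bar x}|^2)$.

For a remaining trajectory, apply Step 1 to the whole path, with $B'=B_i$ and $x=x_i$. Row $x$ of $O_2^*$ and column $x$ of $O_1^*$ are unit vectors, and their $o$-th entries have moduli $|u'_x|,|u_x|\le\kappa^T$. Insert~\eqref{law} in $F^x$. The cross terms vanish by Lemma~\ref{ref}(i), so $\EE F^x(\hat{\mathcal G})=\hat\Phi+O(\kappa^T)$. Hence $\Delta^{B_i}(F^x)\approx\delta(x)$ by~\eqref{transfer}, and this depends only on the endpoint.

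Restoring the dropped trajectories gives $\Delta^B(F^p)\approx P^i\delta(p)$, or $\tilde P^i\delta(p)$. Average over the two values of $i$. For the second form, (H3) gives $\Delta^B(F^p)\approx0$. For the first form, (H2) gives
\begin{equation}\label{flat}
\Delta^B(F^p)\approx\bar\delta:=L^{-1}\sum_x\delta(x)\qquad\text{for every unused port }p .
\end{equation}
If $v(x)$ is at distance more than $\rho$ from $B$, run the same argument from the port $x$ of $B\cup v(x)$, using the detached case of Step 1 at both ends. This gives $\delta(x)\approx\Delta^{B\cup v(x)}(F^x)\approx\bar\delta$. The other $x$ form a negligible proportion.

\emph{Step 4: flux conservation.} Multiply~\eqref{ward} by $F_0$, take expectations, and subtract the corresponding identity for $\hat U$. Since the lengths have mean $1$, the weights in both identities sum to
\[
w=L(z^{-2}-1)+i(\omega'-\omega)
\]
up to negligible errors. Therefore
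\[
\sum_xw_x\delta(x)+\sum_{p\in\partial B}\Delta^B(F^p)\approx\delta_{qq'}\Delta^B(F_0).
\]
All but at most $2n$ ports are unused. Let $b$ be the number of unused ports. In both (a) and (b) we have $|w+b|\ge c(N+b+\sum_x|w_x|)$. Insert Step 3 and solve for $\bar\delta$. By~\eqref{flat} and Step 2,
\[
\Delta_n(j)\prec N^{-1}\big(\Delta_{n-2}(j+1)+\Delta_n(j+1)\big)+\mathcal R .
\]

Note that $\Delta_0=\Delta_1=0$. So $D(j)=\max_{n\le K}N^{n/4}\Delta_n(j)$ satisfies
\[
D(j)\prec N^{-1/4}D(j+1)+N^{-K/12}.
\]
Also $D(K)\prec1$, because $\Delta_n(K)\prec\Psi^n$. Hence $D(0)\prec N^{-K/12}$, and $K$ was arbitrary.
\end{proof}

Let $\Sigma^{1/2}$ be a square root of $\Sigma$ given by the functional calculus. It is unitary and block diagonal, and symmetric if $\beta=1$. Put
\[
\tilde G=\Sigma^{1/2}G\Sigma^{1/2},\qquad\tilde\ell=\Sigma^{1/2}\ell\,\Sigma^{-1/2}.
\]

\begin{cor}\label{far}
Let $n$ be fixed, and let $v_1,\dots,v_n$ be at distance at least $\gamma/4$ from each other and from $V_0$. On the half-edges at $B=V_0\cup\{v_1,\dots,v_n\}$, the entries of $\tilde G$ and of $\hat G^{\partial V_0}$ have the same joint moments of any fixed order, up to negligible errors.
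\end{cor}

\begin{proof}
By~\eqref{res}, this block of $\tilde G$ is $\tilde S(1-\Pi_{\partial B\setminus\partial V_0}\tilde S)^{-1}$, where $\tilde S=\Sigma^{1/2}S^B\Sigma^{1/2}$. Expand the inverse as in Step 1, and apply Proposition~\ref{comp}, Lemma~\ref{ref}(i) and~\eqref{close}.
\end{proof}

\subsection{Long-lived states and proof of the main Theorem}

A graph can trap a wave for an arbitrarily long time~\cite{GSS}. We need to show that such states do not affect the moments of $Q$.

\begin{lem}\label{tail}
Let $V_0$ be as in Theorem~\ref{main}, $z=1$, $q\in\partial V_0$ and $\psi=Ge_q$. For every $n$ there is $C$ such that, on all sufficiently large graphs,
\[
\PP(\|\psi\|_\infty\ge1/\epsilon)\le C^T\epsilon^{n/32}\qquad\text{for all }0<\epsilon\le\tfrac14 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: a large wave is large at many places.} We have $\psi=G_0e_q+(\Theta\Sigma^{V_0})^s\psi$, so $\|\psi\|_\infty\le1+\kappa^s\|\psi\|_1$. If $\|\psi\|_\infty\ge4$, at least $\kappa^{-s}/2$ half-edges $y$ therefore satisfy $|\psi_y|\ge\|\psi\|_\infty/L$. Since $N=e^{o(\gamma)}$, we can choose greedily a set $V_1$ of $n$ vertices outside $V_0$, each carrying such a half-edge, so that the points of $B=V_0\cup V_1$ are more than $\rho=c\gamma$ apart. There are at most $L^n\le C^T$ choices, so we may fix $V_1$.

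\emph{Step 2: trapping constrains many phases.} Let $\mathsf r$ and $\mathsf t$ be the blocks of $S^B$ from $\partial V_1$ to $\partial V_1$ and from $\partial V_1$ to $\partial V_0$, and let $\sigma=\bigoplus_{v\in V_1}\sigma_v$. By~\eqref{res}, $\psi|_{\partial B}=S^B(e_q+\sigma\psi|_{\partial V_1})$. Moreover $\|\psi|_{\partial V_0}\|\le1$. So $b=\sigma\psi|_{\partial V_1}/\|\psi\|_\infty$ satisfies
\[
\|\mathsf tb\|\le2\epsilon,\quad\|b-\sigma\mathsf rb\|\le\epsilon,\quad\|b\|\le C,\quad\|b_v\|\ge1/L\ \ (v\in V_1).
\]

Add an independent uniform angle $\alpha_v$ to the phases of all edges at each $v\in V_1$. This preserves the law of $\theta$. By~\eqref{phase} it replaces $(\mathsf r,\mathsf t)$ by $(D\mathsf rD,\mathsf tD)$, where $D=\bigoplus e^{i\alpha_v}1_d$. With $\mathsf r,\mathsf t$ fixed and $u=Db$, the first two conditions become
\[
\|\mathsf tu\|\le2\epsilon,\qquad\|D^{-2}u-\sigma\mathsf ru\|\le\epsilon .
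\]
Suppose that $\mathsf t$ has at most $n/4$ singular values below $\sqrt\epsilon$. Then the possible $u$ lie within $2\sqrt\epsilon$ of a subspace of real dimension at most $n/2$. They are covered by $C\epsilon^{-n/4}$ balls of radius $C\sqrt\epsilon$. Each ball determines every $e^{2i\alpha_v}$ up to $CL\sqrt\epsilon$. So the probability over $\alpha$ is at most $CL^n\epsilon^{n/4}$.

Otherwise, since $\|\mathsf t\|\le1$, all $dn\times dn$ minors of $\mathsf t$ have modulus at most $\epsilon^{n/8}$. By Markov's inequality it remains to find one such minor $h$ with $\EE|h|^{-1/4}\le C^T$.

\emph{Step 3: disjoint escape routes.} Assign to the ports $x\in\partial V_1$ distinct ports $p\in\partial V_0$. By (H2), $(P^m)_{x\bar p}\ge1/(2L)$ for some $m\in\{2T,2T+1\}$. Run the chain $P$ from each $x$ independently, conditioned to be at $\bar p$ at time $m$.

The entries of $P^j$ are at most $3/L$ for $j\ge T$, and at most $e^{-c\gamma}$ for $j\ge\rho/3$. So at any time at least $\rho/3$ from both ends, the conditioned chain takes each value with probability at most $6e^{-c\gamma}$. The remaining end segments are disjoint from each other and do not return to $B$, by separation. With probability $1-o(1)$, the interiors of the $dn$ walks thus avoid each other and $B$. Erasing loops, we obtain internally disjoint paths of length $O(T)$ from the ports $x$ to the ports $p$. Let $h$ be the minor of $\mathsf t$ with these rows $p$.

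\emph{Step 4: a negative moment.} Regard $h$ as a function of the edge variables $\zeta_e=e^{i\theta_e}$, extended to $|\zeta_e|\le1$. Flux conservation still gives $|h|\le1$. By Cramer's rule, $h$ is a ratio of two determinants in which each $\zeta_e$ enters only two rows, affinely. The denominator $\det(1-\Theta\Sigma^B)$ has no zero in the open polydisc.

Let $f$ be a rational function of degree at most $2$, bounded on the unit disc. Then
\[
\int_0^{2\pi}|f(e^{i\theta})|^{-1/4}\,d\theta\le C|f(\zeta)|^{-1/4}\qquad(|\zeta|\le\tfrac12).
\]
Indeed, a pole $b$ satisfies $|e^{i\theta}-b|\le4|\zeta-b|$, and a zero $b$ satisfies $\int|e^{i\theta}-b|^{-1/2}d\theta\le C|\zeta-b|^{-1/2}$.

Apply this successively to the $O(T)$ edges that touch an interior vertex of a path. Take $\zeta_e=\frac12$ for the edges of the paths and $\zeta_e=0$ for the others. After these substitutions a wave leaving $V_1$ can only follow its path. The minor is then diagonal, and $|h|\ge C^{-T}$ by (H1). Hence $\EE|h|^{-1/4}\le C^T$.
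\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We are in case (a). W.o.p.\ $\|G\|\le2L$, so replacing $z$ by $1$ changes $G$ by $O(L^{-4})$ in norm. The same holds for $\hat G^{\partial V_0}$. Since scattering matrices are bounded, (i) is Proposition~\ref{comp} with $B=V_0$.

For (ii), let $Q_z$ and $\hat Q_z$ be defined by~\eqref{Q} and its analogue for $\hat U$, with $z$ as in (a). By Lemma~\ref{tail}, every fixed moment of $\|Q\|$ is at most $C^T$. The diagonal entries of $(NW)^{-1}$ are inverse Gamma variables of shape $\beta N/2+1$. So the fixed moments of $\Tr W^{-1}$, and by Lemma~\ref{ref}(iii) those of $\|\hat Q\|$, are at most $N^C$. By Cauchy--Schwarz the exceptional events contribute negligibly, and we may replace $Q,\hat Q$ by $Q_z,\hat Q_z$ in all joint moments.

The matrix $Q_z$ is conjugate to the $\partial V_0\times\partial V_0$ block of $L^{-1}\tilde G^*\tilde\ell\tilde G$. Thus $\prod_i\Tr Q_z^{\mu_i}$ is a sum over $|\mu|$ channels, and an average over $|\mu|$ vertices $v_j$, of polynomials in the entries of $\tilde G$. The tuples not covered by Corollary~\ref{far} form a negligible proportion, and the entries are bounded w.o.p. For the other tuples we may replace $\tilde G$ by $\hat G^{\partial V_0}$.

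By Lemma~\ref{ref}(i), the resulting expectation depends on the tuple only through the factor $\prod_j\Tr\tilde\ell_{v_j}$, where $\tilde\ell_v$ is the block of $\tilde\ell$ at $v$. Since $\Tr\tilde\ell=L$, we conclude that $\EE\prod_i\Tr Q_z^{\mu_i}-\EE\prod_i\Tr\hat Q_z^{\mu_i}$ is negligible.

Finally, in Lemma~\ref{ref}(iii) we have $ZZ^*/L=1+O(NL^{-1/2})$ in all moments. So the joint moments of the traces of powers of $N\hat Q$ and of $W^{-1}$ differ negligibly. Cumulants are polynomials in moments, and (ii) follows.
\end{proof}

\subsection{A fixed number of channels}

We now work in case (b), with the auxiliary parameter $N=\exp\sqrt{\gamma\log T}$. The matrix $U=\Sigma^{1/2}\Theta\Sigma^{1/2}$ is unitary, and $\tilde G=zU(1-zU)^{-1}$. Put
\[
X=-i\frac{1+U}{1-U},\qquad H=1+\tilde G+\tilde G^*=\frac{1-z^2}{|1-zU|^2}.
\]
These matrices are Hermitian, and real if $\beta=1$. An eigenvalue $e^{i\phi}$ of $U$ gives the eigenvalue $\cot(\phi/2)$ of $X$. A computation on eigenvalues shows that
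\begin{equation}\label{split}
X=\frac{1-z}{1+z}H^{1/2}XH^{1/2}+X_0,\qquad X_0=-i(\tilde G-\tilde G^*).
\end{equation}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms of a matrix.

The law of $U$ is invariant under $U\mapsto e^{i\alpha}U$. Hence the eigenphases have constant intensity $L/2\pi$, and $\|X\|_2/L$ is tight. Moreover $L^{-1}\Tr X$ is a standard Cauchy variable. Indeed, if $m(\zeta)=L^{-1}\Tr\frac{1+\zeta U}{1-\zeta U}$, then $(m-1)/(m+1)$ is a Blaschke product vanishing at $0$, and so it preserves the uniform measure on the circle.

Let $\iota_v$ be the $L\times d$ matrix of coordinate vectors at $v$. For independent uniform vertices $\bv=(v_1,\dots,v_n)$ and a matrix $A$, let $A_\bv=(\iota_{v_i}^tA\iota_{v_j})_{i,j}$. Let $\Gamma$ be an $L\times dn$ matrix of independent centred Gaussians of variance $1/L$, real if $\beta=1$ and complex if $\beta=2$.

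\begin{lem}\label{gauss}
For every polynomial or bounded Lipschitz function $F$,
\[
\EE_\bv F(X_\bv)-\EE_\Gamma F(\Gamma^*X\Gamma)\to0
\]
in probability, and both terms are tight. The same holds for $\hat U$. It also holds jointly for two independent copies of $\theta$, with a common $\bv$ and independent copies of $\Gamma$.
\end{lem}

\begin{proof}
Give the $L\times d$ matrices the scalar product $\operatorname{Re}\Tr\xi^*\xi'$. Let $\xi_v=H^{1/2}\iota_v$ and $\eta=H^{1/2}\Gamma_1$, where $\Gamma_1$ consists of $d$ columns of $\Gamma$. With primes for independent copies of $v$ and $\Gamma_1$, consider
\[
\mathcal D_m=\big\|\EE_v\xi_v^{\otimes m}-\EE_\Gamma\eta^{\otimes m}\big\|^2=\EE_{v,v'}\langle\xi_v,\xi_{v'}\rangle^m-2\EE_{v,\Gamma}\langle\xi_v,\eta\rangle^m+\EE_{\Gamma,\Gamma'}\langle\eta,\eta'\rangle^m .
\]
The variable $\langle\xi_v,\eta\rangle$ is Gaussian with variance $(\beta L)^{-1}\Tr\iota_v^tH^2\iota_v$. The cumulants of $\langle\eta,\eta'\rangle$ are constant multiples of $L^{-j}\Tr H^j$. So $\mathcal D_m$ is the average, over finitely many independent uniform vertices, of a fixed polynomial in the entries of $H$. By Corollary~\ref{far}, $\EE\mathcal D_m$ differs negligibly from its analogue for $\hat U$.

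That analogue is $O(L^{-1/2})$. To see this, write $(\Gamma_1,\Gamma_1')$ as a uniform orthonormal frame times an independent matrix, which is $1+O(L^{-1/2})$ in all moments. By the conjugation invariance of $\hat U$, coordinate frames may be replaced by uniform ones. With Lemma~\ref{ref}(ii), the three averages therefore have the same expectation up to $O(L^{-1/2})$. Thus $\EE\mathcal D_m$ is negligible.

By~\eqref{split}, the blocks of $(X-X_0)_\bv$ are $\xi_{v_i}^*A\xi_{v_j}$, with $\|A\|_2\le N\|X\|_2/L$. A monomial of degree $m$ in their entries is a linear functional of norm $O(\|A\|_2^m)$ on a product $\bigotimes_i\xi_{v_i}^{\otimes m_i}$. W.o.p.\ all $\xi_v$ are bounded. Since $N^{2m}\mathcal D_{m_i}\to0$ in probability, the claim holds for polynomials with $X-X_0$ in place of $X$.

By Proposition~\ref{local}, w.o.p.\ the entries of $X_0$ are bounded. They are $O(\Psi)$ in the diagonal blocks and in all but a negligible proportion of the other blocks. So all conditional moments of $(X_0)_\bv$ and of $\Gamma^*X_0\Gamma$ tend to zero.

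When $L^{-1}\Tr X$ and $\|X\|_2/L$ are bounded, the Gaussian quadratic form $\Gamma^*X\Gamma$ has uniformly exponential tails. This gives tightness and the claim for polynomials. The method of moments then gives it for bounded Lipschitz functions.

The same proof applies to $\hat U$. For two copies, use the pairs $(\xi_v(\theta),\xi_v(\theta'))$ in the direct sum of two spaces. At fixed vertices the expectation of each monomial factorises over the copies, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Attach the leads at $\bv$. With probability $1-o(1)$ these vertices are distinct and non-adjacent. Define $X(\omega)$ from $U(\omega)=e^{i\omega\tilde\ell/L}U$, and let $\tilde S=\Sigma^{1/2}S\Sigma^{1/2}$. By~\eqref{res},
\[
\tilde S(\omega)=(X(\omega)_\bv+i)(X(\omega)_\bv-i)^{-1},
\]
and the same formula holds for $\hat U$. In Steps 1--3 we average over $\bv$ as well as $\theta$, and pass to subsequences along which the laws converge.

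\emph{Step 1: one energy.} Let $n\ge2$. By Lemma~\ref{gauss}, the limit law of $\tilde S$ is invariant under conjugation by $O(M)$ if $\beta=1$, and by $U(M)$ if $\beta=2$. By~\eqref{phase} it is also invariant under $\tilde S\mapsto D\tilde SD$, for $D=\bigoplus_je^{i\alpha_j}1_d$.

If $\beta=2$, the $O$ for which $\tilde S\mapsto O\tilde S$ preserves the law form a closed normal subgroup containing all $D^2$. This subgroup is $U(M)$. If $\beta=1$, the $O$ for which $\tilde S\mapsto O\tilde SO^t$ preserves the law form a closed subgroup containing $O(M)$ and all $D$. It is again $U(M)$, because the traceless symmetric matrices are irreducible under $O(M)$.

So the limit is the circular ensemble. Thus $X_\bv$ and $\hat X_\bv$ have the same limit law for every $n\ge2$, and for $n=1$ by restriction.

\emph{Step 2: removing the lengths.} The matrix $b=\tilde\ell-1$ is Hermitian, bounded, block diagonal and traceless. By Corollary~\ref{far} and Lemma~\ref{ref}(i), distant vertices $v,v'$ contribute $C_L\Tr b_v\Tr b_{v'}$ to $\EE\Tr(bHbH)$, up to a negligible error, with $C_L=O(1)$. Hence $L^{-2}\EE\Tr(bHbH)$ is negligible. For fixed $r$, let $\Pi$ be the spectral projection of $U$ on $|\phi|\le r/L$. On its range $H\ge cL/N$, so $\|\Pi b\Pi\|\to0$ in probability.

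Fix $\omega$ with $\operatorname{Im}\omega>0$. Let $R=(1-e^{i\omega/L}U)^{-1}$ and $R_1=(1-U(\omega))^{-1}$; both have norm $O(L)$. Then
\[
R_1-R=(1+R_1A)RAR,\qquad A=U(\omega)-e^{i\omega/L}U=\frac{i\omega}LbU+O(L^{-2}).
\]
Rotation invariance gives $\EE\|R\|_2^2=O(L^2)$ and $\EE\|R(1-\Pi)\|_2^2=O(L^2/r)$. Furthermore,
\[
\|RbR\|_1\le\|R\|_2^2\|\Pi b\Pi\|+C\|R\|_2\|R(1-\Pi)\|_2 .
\]
Since $r$ is arbitrary, $L^{-1}\|R_1-R\|_1\to0$ in probability. For any matrix $A$, the singular value decomposition gives $\EE_\bv\|A_\bv\|\le C\|A\|_1/L$. So in $X(\omega)_\bv$ we may replace $U(\omega)$ by $e^{i\omega/L}U$.

\emph{Step 3: all energies.} After this replacement,
\[
X(\omega)=X-\tau(1+X^2)(1+\tau X)^{-1},\qquad\tau=\tan\frac{\omega}{2L}.
\]
Approximate $u\mapsto\omega/(2+\omega u)$ by a polynomial on a large real interval, and recall that $\|X\|_2/L$ is tight. For each $\epsilon>0$ this gives finitely many constants $c_j$ such that, for large $L$ and with probability at least $1-\epsilon$,
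\[
\Big\|X(\omega)-\sum_{j\ge1}c_jL^{1-j}X^j\Big\|_1\le\epsilon L .
\]
The same constants can be used for $\hat U$.

Extend $\bv$ to a sample $\bv'$ of $n'$ vertices. The matrix $L^{1-j}(X^j)_\bv$ is an average of products of blocks of $X$ over $j-1$ further uniform vertices. Its empirical version is $(dn')^{1-j}((X_{\bv'})^j)_\bv$. Given $\theta$, the two differ in mean square by $O(1/n')$, with a constant that is tight by Lemma~\ref{gauss}.

Hence $X(\omega)_\bv$ and $\hat X(\omega)_\bv$ are approximated in probability, arbitrarily well, by the same polynomial in $X_{\bv'}$ and $\hat X_{\bv'}$ respectively. By Step 1 they have the same limit law, jointly at finitely many points of the upper half-plane. Their imaginary parts are negative, so they also have the same limit law for locally uniform convergence there.

Now let $\omega_0\in\R$. A pole of $X(\omega)$ within $\epsilon$ of $\omega_0$ forces $U(\omega_0)$ to have an eigenvalue within $C\epsilon/L$ of $1$. This has probability $O(\epsilon)$, and likewise for $\hat U$. By the Herglotz representation, the functions whose spectral measure does not charge $(\omega_0-\epsilon,\omega_0+\epsilon)$ form a closed set, on which the value and the derivative at $\omega_0$ are continuous. So the equality of limit laws extends to values and derivatives at finitely many real points.

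\emph{Step 4: most positions of the leads.} Take two independent copies of $\theta$ and a common $\bv$. By Lemma~\ref{gauss} the two copies of $X_{\bv'}$ are asymptotically independent. By Step 3, so are the two copies of $\tilde S(\cdot)$. Thus, for each bounded continuous function $F$ of its values and derivatives, the variance over $\bv$ of $\EE_\theta F$ tends to zero.

For all but a proportion $o(1)$ of the $\bv$, the law of these values and derivatives under $\theta$ is therefore within $o(1)$ of that for $\hat S$, in the Prokhorov metric. By Lemma~\ref{ref}(i) the factors $\Sigma^{1/2}$ can be removed. This proves the first claim. The second follows from Lemma~\ref{ref}(iii), since $ZZ^*/L\to1$.
\end{proof}

\end{document}
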